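\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{hyperref,amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\renewcommand{\mid}{\::\:}
\newcommand{\ws}{\mathrm{w}^*}
\newcommand{\goesws}{\xrightarrow{\ws}}
\newcommand{\goess}{\xrightarrow{\sigma}}
\newcommand{\goesD}{\xrightarrow{\lambda_D}}
\DeclareMathOperator{\Span}{span}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{A Pt\'ak space which is not hypercomplete}
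\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Krein--\v Smulian theorem gives rise to several strong forms of
  completeness. A locally convex space is a Pt\'ak space if the
  conclusion of that theorem holds for linear subspaces of its dual,
  and it is hypercomplete if the conclusion holds for absolutely
  convex sets. Whether these two properties are the same is a question
  going back to Kelley (1958). We show, in ZFC, that they are not. We
  treat the dual as a convergence space, namely a bounded modification
  of weak* convergence, and choose the bornology so that it detects
  every non-closed subspace but overlooks a bounded absolutely convex
  set. The example is the predual of Gowers' tree space, with a
  topology weaker than that of its norm.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the dual of a Banach space, one can decide whether a convex set is
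weak*-closed by looking at bounded nets only. This is the
Krein--\v Smulian theorem. The same test makes sense in the dual of any
locally convex space~$E$, with equicontinuous sets in place of bounded
ones, and a set that passes it is called \term{nearly closed}.

In general, a nearly closed set need not be weak*-closed, and requiring
that it be so for a given class of sets is a completeness condition
on~$E$. For hyperplanes, this is ordinary completeness, by a theorem of
Grothendieck. For weak*-dense subspaces and for all subspaces, one gets
the $B_r$-complete spaces and the Pt\'ak spaces, respectively. These
classes are the setting of Pt\'ak's closed graph and open mapping
theorems; see~\cite{Collins:55,Ptak:58}. Kelley~\cite{Kelley:58} called
$E$ hypercomplete if the family of its absolutely convex subsets is
complete in the Hausdorff uniformity, and proved that this is the
condition corresponding to absolutely convex sets. Thus,
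\begin{multline*}
  \text{Krein--\v Smulian}\Rightarrow\text{hypercomplete}
  \Rightarrow\text{Pt\'ak}\\
  \Rightarrow B_r\text{-complete}\Rightarrow\text{complete}.
\end{multline*}
The first, third, and fourth of these implications are known to be
strict; for the third, this was proved by Valdivia~\cite{Valdivia:84}.
We refer to~\cite{Husain:65,Bogachev:17} for accounts of the theory.
The question whether the second implication can be reversed goes back
to~\cite{Kelley:58} and, as far as we know, has remained open. We
answer it in the negative: there is a Pt\'ak space which is not
hypercomplete (Theorem~\ref{main}). No axioms beyond ZFC are used.

Our approach comes from the work of Bilokopytov, Conradie, Troitsky,
and van der Walt~\cite{BCTW:24}, where non-topological convergences are
studied through their modifications. In Section~8 of that paper, the
convergence which defines nearly closed sets appears as the bounded
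modification of weak* convergence by the equicontinuous bornology, and
this is used to recover Grothendieck's theorem. We take from there the
idea of fixing a convergence and treating the bornology as a parameter;
the lattice-theoretic results of~\cite{BCTW:24} are not needed. We
first design a convergence on the dual, and only then read off the
topology on~$E$.

For the duals that we consider, designing the convergence is a matter
of linear algebra. A weakly Cauchy sequence has a weak* limit in the
space and a limit in the bidual. We call the difference of the two
limits its defect, and we let the sequence converge when its defect
lies in a prescribed linear subspace. A convex set may have only one
direction of defects, so it is easy to overlook. On the other hand, in
a space constructed by Gowers~\cite{Gowers:94}, every
infinite-dimensional subspace has continuum many independent defects.
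This leaves room for a diagonal argument of Bernstein type.

The description of weak* limits through the bidual is classical;
see~\cite{Dixmier:48}. The role of quasi-reflexivity in comparing weak*
adherences of subspaces and of convex sets is studied
in~\cite{Ostrovskii:11}. The use of a space of Gowers--Maurey type has a
precedent in the work of Kalton~\cite{Kalton:95}, whose example leads to
a non-locally convex space in which all closed subspaces are weakly
closed.

The paper is arranged as follows. Section~\ref{sec:prelim} contains the
definitions and the results that we quote. In Section~\ref{sec:defect},
we attach a bornology, a convergence, and a topology to each space of
defects. Adherences of subspaces are computed in Section~\ref{sec:adh}.
In Section~\ref{sec:hyper}, we determine which of these topologies are
hypercomplete and construct the example. Finally, in
Section~\ref{sec:codim}, we classify the topologies that come from
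hyperplanes of defects, explain why quasi-reflexive subspaces have to
be avoided, and pose two questions.

\section{Preliminaries}
\label{sec:prelim}

Scalars are real, except in Remark~\ref{complex}. Locally convex spaces
are Hausdorff. By a subspace we mean a linear subspace, not necessarily
closed, and $\dim$ stands for the Hamel dimension. We use the standard
duality theory of locally convex spaces as presented
in~\cite[Chapter~IV]{Schaefer:71}.

\subsection*{Bounded modifications}
We follow the terminology of~\cite{BCTW:24}; see
also~\cite{Beattie:02}. A \term{linear bornology} on a vector space is
a family $\mathcal B$ of sets which covers the space and is stable
under subsets, finite unions, sums, scalar multiples, and balanced
hulls. A subfamily is a \term{base} if each member of $\mathcal B$ lies
in one of its sets. Given a convergence~$\lambda$, a net converges in
the \term{bounded modification} $\lambda_{\mathcal B}$ if it converges
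in $\lambda$ and some tail of it lies in a member of~$\mathcal B$.

For a convergence $\eta$ and a set~$A$, the \term{adherence}
$\overline{A}^{1,\eta}$ consists of the $\eta$-limits of nets in~$A$.
The set $A$ is \term{$\eta$-closed} if $\overline{A}^{1,\eta}=A$.

\subsection*{Completeness properties}
Let $E$ be a locally convex space, $\ws$ the weak* convergence on its
dual~$E'$, and $\mathcal E$ the bornology of equicontinuous subsets
of~$E'$. A set $A\subseteq E'$ is \term{nearly closed} if it is
$\ws_{\mathcal E}$-closed. Equivalently, $A\cap U^\circ$ is
weak*-closed for every neighborhood $U$ of zero in~$E$. We say that $E$
is
\begin{itemize}
\item a \term{Krein--\v Smulian space} if all nearly closed convex sets
  are weak*-closed;
\item \term{hypercomplete} if all nearly closed absolutely convex sets
  are weak*-closed;
\item a \term{Pt\'ak space} (also called $B$-complete, or fully
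  complete) if all nearly closed subspaces are weak*-closed;
\item \term{$B_r$-complete} if no proper weak*-dense subspace is nearly
  closed.
\end{itemize}
Every Banach space is a Krein--\v Smulian space. By Grothendieck's
theorem, $E$ is complete iff every nearly closed hyperplane in $E'$ is
weak*-closed.

\subsection*{Banach spaces}
Let $Z$ be a Banach space, viewed as a subspace of~$Z^{**}$. We denote
the topology $\sigma(Z^{**},Z^*)$ by~$\sigma$, and the $\sigma$-closure
of a set $A\subseteq Z$ by~$\widetilde A$. On~$Z$, the topology
$\sigma$ is the weak topology. If $A$ is bounded then $\widetilde A$ is
$\sigma$-compact\footnote{Throughout, this means compact in the
  topology~$\sigma$.}. If $L$ is a subspace of $Z$ then
$\widetilde L\cap Z$ is the norm closure of~$L$. If $L$ is norm closed
then $\widetilde L=L^{\perp\perp}$ is the canonical copy of~$L^{**}$,
and $\sigma$ corresponds to the weak* topology of~$L^{**}$.

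A Banach space $L$ is \term{quasi-reflexive} if $\dim L^{**}/L<\infty$.
Every infinite-dimensional Banach space has dimension at
least~$\mathfrak c$, the cardinality of the continuum;
see~\cite{Lacey:73}. We need two deeper results.

\begin{theorem}[\cite{Odell:75}]\label{OR}
  A separable Banach space $L$ contains no isomorphic copy of $\ell_1$
  iff every element of $L^{**}$ is the weak* limit of a sequence
  in~$L$.
\end{theorem}

\begin{theorem}[\cite{Gowers:94}]\label{Gowers}
  There is an infinite-dimensional Banach space with a boundedly
  complete Schauder basis which contains no isomorphic copy
  of~$\ell_1$, and in which every infinite-dimensional closed subspace
  has a non-separable dual.
\end{theorem}

This space is known as Gowers' tree space; see~\cite{Argyros:06} for
this formulation and for further spaces of the same kind. Having a
boundedly complete basis, it is isomorphic to the dual of a Banach
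space~\cite[Proposition~1.b.4]{Lindenstrauss:77}.

\section{Bornologies with prescribed defects}
\label{sec:defect}

From now on, \emph{$X$ is a Banach space whose dual $Z=X^*$ is separable
  and contains no isomorphic copy of~$\ell_1$.} The term weak* and the
symbol $\ws$ refer to $\sigma(Z,X)$.

Since $X\subseteq X^{**}=Z^*$, each $u\in Z^{**}$ may be restricted
to~$X$. This defines a projection $P$ of $Z^{**}$ onto~$Z$, which is
$\sigma$-to-$\ws$ continuous. Put
\begin{displaymath}
  Q=I-P\quad\mbox{and}\quad W=\ker P=Q(Z^{**}),
  \quad\mbox{so that}\quad Z^{**}=Z\oplus W.
\end{displaymath}
We call $Qu$ the \term{defect} of~$u$. Note that $W=\{0\}$ iff $Z$ is
reflexive.

Let $D$ be a subspace of~$W$; we stress that no closedness is assumed.
For $u\in Z^{**}$, we have $u\in Z+D$ iff $Qu\in D$. Let $\mathcal K_D$
be the family of all non-empty absolutely convex weak*-compact sets
$K\subseteq Z$ such that
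\begin{displaymath}
  \widetilde K\subseteq Z+D,
\end{displaymath}
and let $\mathcal B_D$ consist of all subsets of members
of~$\mathcal K_D$.

\begin{proposition}\label{topology}
  $\mathcal B_D$ is a linear bornology on~$Z$. The polars in $X$ of the
  members of $\mathcal K_D$ form a base of neighborhoods of zero for a
  locally convex topology $\tau_D$ on~$X$. The dual of $(X,\tau_D)$
  is~$Z$, and its equicontinuous subsets are exactly the members
  of~$\mathcal B_D$.
\end{proposition}

\begin{proof}
  Let $K_1,K_2\in\mathcal K_D$. These sets are norm bounded by the
  Uniform Boundedness Principle. Hence
  $\widetilde{K_1}+\widetilde{K_2}$ is $\sigma$-compact. It contains
  $K_1+K_2$ and is contained in $Z+D$. As $K_1+K_2$ is absolutely
  convex and weak*-compact, it belongs to~$\mathcal K_D$. It also
  contains $K_1\cup K_2$. Clearly, $\mathcal K_D$ is stable under
  scalar multiples and contains the segment joining $-z$ and $z$ for
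  every $z\in Z$. This proves the first claim.

  The topology $\tau_D$ is that of uniform convergence on the members
  of~$\mathcal K_D$. These are absolutely convex, weak*-compact, and
  cover~$Z$, so $\tau_D$ is Hausdorff and has dual $Z$ by the
  Mackey--Arens Theorem. A set is equicontinuous iff it is contained in
  $K^{\circ\circ}$ for some $K\in\mathcal K_D$, and $K^{\circ\circ}=K$
  by the Bipolar Theorem.
\end{proof}

We write $\lambda_D$ for the bounded modification
$\ws_{\mathcal B_D}$. By Proposition~\ref{topology}, the nearly closed
sets in the dual of $(X,\tau_D)$ are the $\lambda_D$-closed sets, that
is, the sets whose intersection with every member of $\mathcal K_D$ is
weak*-closed.

\begin{example}\label{DW}
  If $D=W$ then the closed unit ball of $Z$ is in~$\mathcal K_D$, so
  $\tau_W$ is the norm topology. Therefore, a convex subset of $Z$ is
  $\lambda_W$-closed iff it is weak*-closed. At the other extreme,
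  $\mathcal K_{\{0\}}$ consists of the non-empty absolutely convex
  weakly compact sets.
\end{example}

The next lemma shows that passing from a weakly Cauchy sequence to its
closed absolutely convex hull creates no new direction of defects.

\begin{lemma}\label{hull}
  Let $(z_n)$ be a sequence in $Z$ with $z_n\goess w$ for some
  $w\in W$. Then the set
  \begin{displaymath}
    K=\Bigl\{\sum_{n=1}^\infty a_nz_n\mid
      \sum_{n=1}^\infty\abs{a_n}\le 1\Bigr\}
  \end{displaymath}
  is absolutely convex and weak*-compact, and
  $\widetilde K\subseteq Z+\mathbb Rw$.
\end{lemma}

\begin{proof}
  The sequence is norm bounded, so the series converge in norm. Since
  $z_n\goesws Pw=0$, the formula $Sx=\bigl(z_n(x)\bigr)_n$ defines a
  bounded operator $S\colon X\to c_0$. The set $K$ is the image of the
  closed unit ball of $\ell_1$ under~$S^*$, hence it is absolutely
  convex and weak*-compact.

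  Similarly, $R\varphi=\bigl(\varphi(z_n)\bigr)_n$ defines a bounded
  operator $R\colon Z^*\to c$, and the limit of $R\varphi$
  is~$w(\varphi)$. The functionals on $c$ are the maps
  $s\mapsto\sum_na_ns_n+t\lim_ns_n$, with norm
  $\sum_n\abs{a_n}+\abs{t}$. So $R^*$ maps the closed unit ball of
  $c^*$ onto
  \begin{displaymath}
    \Bigl\{\sum_{n=1}^\infty a_nz_n+tw\mid
      \sum_{n=1}^\infty\abs{a_n}+\abs{t}\le 1\Bigr\}.
  \end{displaymath}
  This set is $\sigma$-compact, contains~$K$, and is contained in
  $Z+\mathbb Rw$.
\end{proof}

\begin{corollary}\label{seq}
  Let $(z_n)$ be a sequence in $Z$ with $z_n\goess u$ for some
  $u\in Z^{**}$. Then $z_n\goesD Pu$ iff $Qu\in D$.
\end{corollary}

\begin{proof}
  We always have $z_n\goesws Pu$. If a tail of $(z_n)$ lies in some
  $K\in\mathcal K_D$ then $u\in\widetilde K\subseteq Z+D$, so
  $Qu\in D$. Conversely, let $Qu\in D$. Since $z_n-Pu\goess Qu$,
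  Lemma~\ref{hull} yields $\{z_n-Pu\mid n\in\mathbb N\}\in\mathcal B_D$.
  As $\mathcal B_D$ is a linear bornology,
  $\{z_n\mid n\in\mathbb N\}\in\mathcal B_D$.
\end{proof}

\section{Adherence of a subspace}
\label{sec:adh}

\begin{theorem}\label{adh}
  For every subspace $L$ of~$Z$,
  \begin{displaymath}
    \overline{L}^{1,\lambda_D}=P\bigl(\widetilde L\cap(Z+D)\bigr).
  \end{displaymath}
\end{theorem}

\begin{proof}
  Let $(z_\alpha)$ be a net in $L$ with $z_\alpha\goesD z$. Passing to
  a tail, we may assume that it lies in some $K\in\mathcal K_D$. Since
  $\widetilde K$ is $\sigma$-compact, a subnet $\sigma$-converges to
  some
  $u\in\widetilde L\cap\widetilde K\subseteq\widetilde L\cap(Z+D)$.
  This subnet converges weak* both to $Pu$ and to~$z$, so $z=Pu$.

  Conversely, let $u\in\widetilde L\cap(Z+D)$. The norm closure of $L$
  is separable and contains no copy of~$\ell_1$. By Theorem~\ref{OR},
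  it contains a sequence $(y_n)$ with $y_n\goess u$. Choose $z_n\in L$
  with $\norm{z_n-y_n}<\frac1n$. Then $z_n\goess u$, and
  $z_n\goesD Pu$ by Corollary~\ref{seq}.
\end{proof}

For a norm closed subspace $L$ of~$Z$, we define its \term{defect
  space} by
\begin{displaymath}
  W_L=Q(\widetilde L).
\end{displaymath}
It follows from $\widetilde L\cap Z=L$ and $u=Pu+Qu$ that
\begin{equation}\label{PQ}
  Pu\in L\quad\Leftrightarrow\quad Qu\in\widetilde L
  \qquad\mbox{for all }u\in\widetilde L.
\end{equation}

\begin{corollary}\label{closed}
  Let $L$ be a subspace of~$Z$.
  \begin{enumerate}
  \item\label{closed-D} $L$ is $\lambda_D$-closed iff it is norm closed
    and $W_L\cap D\subseteq\widetilde L$.
  \item\label{closed-ws} $L$ is weak*-closed iff it is norm closed and
    $W_L\subseteq\widetilde L$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  \eqref{closed-D} By Theorem~\ref{adh}, the adherence of $L$ contains
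  $\widetilde L\cap Z$, so every $\lambda_D$-closed subspace is norm
  closed. Suppose that $L$ is norm closed. By Theorem~\ref{adh} again,
  $L$ is $\lambda_D$-closed iff $Pu\in L$ for every $u\in\widetilde L$
  with $Qu\in D$. In view of~\eqref{PQ}, this means that
  $W_L\cap D\subseteq\widetilde L$.

  \eqref{closed-ws} Apply \eqref{closed-D} with $D=W$ and use
  Example~\ref{DW}.
\end{proof}

\begin{lemma}\label{dim}
  Let $L$ be a norm closed subspace of~$Z$. Then
  $\dim W_L=\dim L^{**}/L$. In particular, $\dim W_L\ge\mathfrak c$
  unless $L$ is quasi-reflexive.
\end{lemma}

\begin{proof}
  The operator $Q$ maps $\widetilde L$ onto $W_L$ with kernel
  $\widetilde L\cap Z=L$, so $W_L$ is linearly isomorphic to the Banach
  space $L^{**}/L$.
\end{proof}

\section{Hypercomplete and Pt\'ak topologies}
\label{sec:hyper}

We first show that hypercompleteness is lost as soon as a single defect
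is left out of~$D$.

\begin{theorem}\label{hyper}
  For a subspace $D$ of~$W$, the following are equivalent:
  \begin{enumerate}
  \item\label{hyper-W} $D=W$;
  \item\label{hyper-KS} $(X,\tau_D)$ is a Krein--\v Smulian space;
  \item\label{hyper-h} $(X,\tau_D)$ is hypercomplete;
  \item\label{hyper-b} Every norm bounded absolutely convex
    $\lambda_D$-closed subset of $Z$ is weak*-closed.
  \end{enumerate}
\end{theorem}

\begin{proof}
  \eqref{hyper-W}$\Rightarrow$\eqref{hyper-KS} by Example~\ref{DW}, and
  \eqref{hyper-KS}$\Rightarrow$\eqref{hyper-h}$\Rightarrow$\eqref{hyper-b}
  hold by definition.

  \eqref{hyper-b}$\Rightarrow$\eqref{hyper-W} Suppose that
  $e\in W\setminus D$. By Theorem~\ref{OR}, there is a sequence $(z_n)$
  in $Z$ with $z_n\goess e$. Let $K$ be the set associated with this
  sequence in Lemma~\ref{hull}. As $e\ne 0$, we can choose
  $\varphi\in Z^*$ with $e(\varphi)=1$. Put
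  \begin{displaymath}
    C=K\cap\ker\varphi.
  \end{displaymath}
  This set is norm bounded, absolutely convex, and weakly closed.

  We claim that $C$ is $\lambda_D$-closed. Let $B\in\mathcal K_D$.
  Since $e\notin D$, we have
  \begin{displaymath}
    \widetilde{C\cap B}\subseteq\widetilde K\cap\widetilde B
    \subseteq(Z+\mathbb Re)\cap(Z+D)=Z.
  \end{displaymath}
  So the $\sigma$-compact set $\widetilde{C\cap B}$ is the weak closure
  of $C\cap B$ in~$Z$. But $C\cap B$ is weakly closed, hence it is
  weakly compact. It is then weak*-compact, and the claim follows.

  It is left to show that $C$ is not weak*-closed. We have
  $\varphi(z_n)\to e(\varphi)=1$ and $z_n\goesws Pe=0$. Let
  $M=\s­up_n\abs{\varphi(z_n)}$ and fix $m$ with $\varphi(z_m)\ne 0$.
  For $n>m$, put
  \begin{displaymath}
    y_n=\tfrac1{2M}\bigl(\varphi(z_n)z_m-\varphi(z_m)z_n\bigr).
  \end{displaymath}
  Then $y_n\in K$ and $\varphi(y_n)=0$, so $y_n\in C$. However,
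  $y_n\goesws\frac1{2M}z_m$, and this vector is not in $\ker\varphi$.
\end{proof}

The Pt\'ak property asks much less of~$D$. By Corollary~\ref{closed},
the space $(X,\tau_D)$ is a Pt\'ak space iff $D$ contains at least one
vector of $W_L\setminus\widetilde L$ for each norm closed subspace $L$
which is not weak*-closed. If all these sets are large, we can meet
them all and still leave out a given defect.

\begin{theorem}\label{Ptak}
  Suppose that every quasi-reflexive closed subspace of $Z$ is
  reflexive. Then for every non-zero $e\in W$ there is a hyperplane $D$
  of $W$ such that $e\notin D$ and $(X,\tau_D)$ is a Pt\'ak space.
\end{theorem}

\begin{proof}
  Since $Z$ is separable, it has at most $\mathfrak c$ norm closed
  subspaces. List those that are not weak*-closed as
  $(L_\alpha)_{\alpha<\kappa}$, where $\kappa\le\mathfrak c$ is a
  cardinal. By Corollary~\ref{closed}\eqref{closed-ws},
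  $W_{L_\alpha}\cap\widetilde{L_\alpha}$ is a proper subspace
  of~$W_{L_\alpha}$. In particular, $W_{L_\alpha}\ne\{0\}$, so
  $L_\alpha$ is not reflexive. By assumption, it is not quasi-reflexive
  either, and Lemma~\ref{dim} yields $\dim W_{L_\alpha}\ge\mathfrak c$.

  We choose vectors $w_\alpha$ by transfinite recursion. Let
  $\alpha<\kappa$ and suppose that $w_\beta$ has been chosen for all
  $\beta<\alpha$. The subspace
  \begin{displaymath}
    V_\alpha=\Span\bigl(\{e\}\cup\{w_\beta\mid\beta<\alpha\}\bigr)
  \end{displaymath}
  has dimension less than~$\mathfrak c$, so $W_{L_\alpha}\cap V_\alpha$
  is a proper subspace of~$W_{L_\alpha}$. A vector space is never the
  union of two proper subspaces, hence we can pick
  \begin{displaymath}
    w_\alpha\in W_{L_\alpha}\setminus
    \bigl(\widetilde{L_\alpha}\cup V_\alpha\bigr).
  \end{displaymath}

  The set $\{e\}\cup\{w_\alpha\mid\alpha<\kappa\}$ is linearly
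  independent. Extend it to a Hamel basis of~$W$, and let $D$ be the
  span of all the basis vectors other than~$e$. Then $D$ is a
  hyperplane of $W$ and $e\notin D$.

  Let $L$ be a $\lambda_D$-closed subspace of~$Z$. By
  Corollary~\ref{closed}\eqref{closed-D}, $L$ is norm closed and
  $W_L\cap D\subseteq\widetilde L$. For every $\alpha<\kappa$, the
  vector $w_\alpha$ lies in $W_{L_\alpha}\cap D$ but not
  in~$\widetilde{L_\alpha}$, so $L\ne L_\alpha$. Therefore, $L$ is
  weak*-closed.
\end{proof}

\begin{theorem}\label{main}
  There is a Pt\'ak space which is not hypercomplete. More precisely,
  there are a separable Banach space $X$ and a weaker locally convex
  topology $\tau$ on $X$ with the same dual, such that in the dual of
  $(X,\tau)$ every nearly closed subspace is weak*-closed, but some
  norm bounded nearly closed absolutely convex set is not.
\end{theorem}

\begin{proof}
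  Let $X$ be a Banach space such that $Z=X^*$ is isomorphic to the
  space in Theorem~\ref{Gowers}. Then $Z$ is separable and contains no
  copy of~$\ell_1$. It follows that $X$ is separable.

  Let $L$ be a quasi-reflexive closed subspace of~$Z$. Then $L^{**}$ is
  separable, hence so is~$L^*$. By Theorem~\ref{Gowers}, $L$ is
  finite-dimensional. Thus, the hypothesis of Theorem~\ref{Ptak} is
  satisfied. The same argument shows that $Z$ is not reflexive, so
  there is a non-zero $e\in W$. Take $D$ as in Theorem~\ref{Ptak} and
  put $\tau=\tau_D$. Then $(X,\tau)$ is a Pt\'ak space. Since $D\ne W$,
  Theorem~\ref{hyper} provides the required absolutely convex set.
\end{proof}

\begin{remark}\label{complex}
  There is also a complex example. The dual of the complexification of
  $X$ is isomorphic, as a real space, to $Z\oplus Z$. By
  Theorem~\ref{OR}, this space contains no copy of~$\ell_1$. Each of
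  its infinite-dimensional closed subspaces has a further such subspace
  on which one of the two coordinate projections is an isomorphic
  embedding; hence it has a non-separable dual. The proofs above now
  apply with complex subspaces, complex Hamel bases, and $\mathbb C$ in
  place of~$\mathbb R$.
\end{remark}

\section{Hyperplanes of defects}
\label{sec:codim}

In this section, we describe the completeness properties of $\tau_D$
for an arbitrary hyperplane~$D$. We begin with two lemmas.

\begin{lemma}\label{fin}
  Let $L$ be a norm closed subspace of $Z$ such that
  $W_L\cap\widetilde L$ has finite codimension $d$ in~$W_L$, and let
  $N$ be the weak* closure of~$L$. Then $\dim N/L=d$ and $W_N=W_L$.
\end{lemma}

\begin{proof}
  Put $M=P(\widetilde L)$. By~\eqref{PQ}, the surjections of
  $\widetilde L$ onto $M/L$ and onto $W_L/(W_L\cap\widetilde L)$
  induced by $P$ and $Q$ have the same kernel. So $M=L\oplus G$ for
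  some subspace $G$ with $\dim G=d$. It follows that $M$ is norm closed
  and $\widetilde M=\widetilde L+G$. This yields $W_M=W_L$ and
  $P(\widetilde M)=M$. By Theorem~\ref{adh} and Example~\ref{DW}, $M$
  is weak*-closed. Since $M=\overline{L}^{1,\lambda_W}\subseteq N$ and
  $L\subseteq M$, we conclude that $M=N$.
\end{proof}

\begin{lemma}\label{kernel}
  Let $N$ be a weak*-closed subspace of~$Z$, let $\varphi\in Z^*$, and
  let $D$ be a subspace of~$W$. Then $N\cap\ker\varphi$ is
  $\lambda_D$-closed iff $w(\varphi)=0$ for all $w\in W_N\cap D$. In
  particular, it is weak*-closed iff $w(\varphi)=0$ for all $w\in W_N$.
\end{lemma}

\begin{proof}
  Put $L=N\cap\ker\varphi$. By
  Corollary~\ref{closed}\eqref{closed-ws}, $W_N\subseteq\widetilde N$.
  If $\varphi$ vanishes on $N$ then $L=N$ and $u(\varphi)=0$ for all
  $u\in\widetilde N$, so both conditions hold. Otherwise, pick $z\in N$
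  with $\varphi(z)=1$. Then $N=L\oplus\mathbb Rz$ and
  $\widetilde N=\widetilde L\oplus\mathbb Rz$. Hence
  \begin{displaymath}
    W_L=W_N\quad\mbox{and}\quad
    \widetilde L=\bigl\{u\in\widetilde N\mid u(\varphi)=0\bigr\}.
  \end{displaymath}
  Now apply Corollary~\ref{closed}.
\end{proof}

The following shows that some assumption on quasi-reflexive subspaces
is needed in Theorem~\ref{Ptak}: their defects can never be left out.

\begin{proposition}\label{obstruction}
  Let $D$ be a subspace of $W$ such that $(X,\tau_D)$ is a Pt\'ak
  space. Then $W_L\subseteq D$ for every quasi-reflexive closed
  subspace $L$ of~$Z$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{dim}, $W_L$ is finite-dimensional. By Lemma~\ref{fin},
  $W_L=W_N$, where $N$ is the weak* closure of~$L$. Suppose that
  $W_N\not\subseteq D$. Every linear functional on the
  finite-dimensional space $W_N$ is of the form $w\mapsto w(\varphi)$
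  with $\varphi\in Z^*$. So there is $\varphi\in Z^*$ which is
  annihilated by $W_N\cap D$ but not by~$W_N$. By Lemma~\ref{kernel},
  $N\cap\ker\varphi$ is nearly closed and not weak*-closed, a
  contradiction.
\end{proof}

\begin{theorem}\label{hyperplane}
  Let $\chi$ be a non-zero linear functional on~$W$, and let
  $D=\ker\chi$.
  \begin{enumerate}
  \item\label{hyperplane-Br} $(X,\tau_D)$ is complete iff it is
    $B_r$-complete iff $\chi$ is not $\sigma$-continuous.
  \item\label{hyperplane-B} $(X,\tau_D)$ is a Pt\'ak space iff, for
    every weak*-closed subspace $N$ of~$Z$, the restriction of $\chi$
    to $W_N$ is either zero or not $\sigma$-continuous.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Fix a weak*-closed subspace~$N$. Suppose that $L$ is a proper
  weak*-dense subspace of $N$ which is $\lambda_D$-closed. By
  Corollary~\ref{closed}, $L$ is norm closed and $W_L\cap\widetilde L$
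  has codimension one in~$W_L$. By Lemma~\ref{fin}, $L$ is a hyperplane
  of~$N$, so $L=N\cap\ker\varphi$ for some $\varphi\in Z^*$. By
  Lemma~\ref{kernel}, the functional $w\mapsto w(\varphi)$ vanishes on
  $W_N\cap\ker\chi$ but not on~$W_N$. So $\chi_{|W_N}$ is a non-zero
  multiple of it; in particular, $\chi_{|W_N}$ is non-zero and
  $\sigma$-continuous.

  Conversely, suppose that $\chi_{|W_N}$ is non-zero and
  $\sigma$-continuous. Then there is $\varphi\in Z^*$ such that
  $\chi(w)=w(\varphi)$ for all $w\in W_N$. By Lemma~\ref{kernel},
  $N\cap\ker\varphi$ is $\lambda_D$-closed and not weak*-closed. It is,
  therefore, a weak*-dense hyperplane of~$N$.

  Letting $N$ vary, we get~\eqref{hyperplane-B}. Taking $N=Z$, so that
  $W_N=W$, and using Grothendieck's theorem, we
  get~\eqref{hyperplane-Br}.
\end{proof}

\begin{example}
  The same construction gives another proof of Valdivia's
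  theorem~\cite{Valdivia:84} that \emph{a $B_r$-complete space need not
    be a Pt\'ak space}. Let $Z_1=X_1^*$ be isomorphic to Gowers' tree
  space, and let $W_1\subseteq Z_1^{**}$ be its space of defects, an
  infinite-dimensional Banach space. Put $X=X_1\oplus X_1$. By
  Theorem~\ref{OR}, $Z=Z_1\oplus Z_1$ contains no copy of~$\ell_1$, and
  we have $W=W_1\oplus W_1$. Choose $\varphi\in Z_1^*$ which is not
  annihilated by~$W_1$, and a linear functional $\psi$ on $W_1$ which
  is not norm continuous. Define
  \begin{displaymath}
    \chi(w_1,w_2)=w_1(\varphi)+\psi(w_2).
  \end{displaymath}
  Then $\chi$ is not $\sigma$-continuous, while for $N=Z_1\oplus\{0\}$
  its restriction to $W_N=W_1\oplus\{0\}$ is non-zero and
  $\sigma$-continuous. By Theorem~\ref{hyperplane},
  $(X,\tau_{\ker\chi})$ is $B_r$-complete but is not a Pt\'ak space.
\end{example}

The topology in Theorem~\ref{main} is strictly weaker than the norm
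topology and has the same dual, so it is not a Mackey topology. Our
method does not decide the following.

\begin{question}
  Is every barrelled Pt\'ak space hypercomplete? Is this true, more
  generally, for Pt\'ak spaces which carry their Mackey topology?
\end{question}

Our argument uses the absence of $\ell_1$ from the dual in an essential
way, through Theorem~\ref{OR}. This leaves out some of the classical
spaces.

\begin{question}
  Is there a locally convex topology on~$c_0$, with dual~$\ell_1$, in
  which $c_0$ is a Pt\'ak space but is not hypercomplete?
\end{question}

\end{document}
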